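\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Leb}{Leb}

\begin{document}
\title{Typical minimal measures of Kantorovich operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Contreras, a typical Lipschitz function over an expanding map is maximized on a periodic orbit. We prove the stochastic counterpart of this theorem, and show that it has a threshold. We consider the \textit{Kantorovich operators} of a player who chooses among finitely many random contractions, and attach a dimension $D$ to the noise. If $D<\alpha\le 1$, then for an open and dense set of $\alpha$-H\"older rewards the optimal stationary measure is unique, is unchanged by small perturbations, and comes from a policy with \textit{finite memory}. The weak KAM solution is then unique and the iterates of the operator are asymptotically periodic. The threshold is sharp: on shift spaces, finite memory fails for an open set of rewards as soon as $\alpha<D$. The deterministic case is $D=0$, where we obtain a short proof of Contreras' theorem that uses no closing lemma.
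\end{abstract}

\tableofcontents

\section{Introduction}

Bowles and Ghoussoub \cite{BG} have attached a Mather constant, minimal measures and, under suitable conditions, weak KAM solutions to a large class of convex non-linear operators. Among their aims was a stochastic version of ergodic optimization. Their results concern existence and duality. In the deterministic theories, the central question beyond existence is what the optimal objects look like for typical data. Ma\~n\'e \cite{Man} for Lagrangian systems, and Yuan and Hunt \cite{YH} for hyperbolic maps, conjectured that they are periodic orbits. Contreras \cite{Con} proved this for Lipschitz functions over expanding maps.

Noise destroys periodic orbits, but one feature of a periodic orbit still makes sense: the optimal decision depends on only a finite amount of information. We show that whether this is typical is decided by a competition between the regularity of the reward and the dimension of the noise.

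Recall that a {\bf backward Kantorovich operator} is a monotone, convex, lower semi-continuous operator on continuous functions which commutes with the addition of constants. It gives the value of one round in a gambling house that charges fees \cite{BG}. In ergodic optimization the gambler selects an inverse branch of an expanding map. We shall let the gambler select a random contraction. Since inverse branches are only defined locally, we use the following notion.

A $1$-Lipschitz surjection $q:E\to F$ between compact metric spaces is a {\bf $\delta$-covering} if distinct points of a fibre are more than $2\delta$ apart and if, whenever $d(q(e),y)\le\delta$, there is $e'\in q^{-1}(y)$ with $d(e,e')=d(q(e),y)$. We call $e'$ the {\bf continuation} of $e$ over $y$.

\begin{definition}\label{house}
A {\bf contracting gambling house} consists of compact metric spaces $X$ (the \textit{states}), $Z$ (the \textit{moves}) and $W$ (the \textit{outcomes}), two $\delta$-coverings $o:Z\to X$ and $q:W\to Z$, a map $\tau:W\to X$, and Lipschitz functions $p:W\to(0,1]$ and $\theta:W\to(0,1)$, such that:
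\begin{enumerate}
\item $\sum_{q(w)=z}p(w)=1$ for every $z\in Z$.
\item $d(\tau w,\tau w')\le\theta(w)\,d(w,w')$ whenever $d(w,w')\le\delta$.
\item For every $x\in X$, the endpoints of the paths from $x$ are dense in $X$.
\end{enumerate}
Here a {\bf path} of length $n\ge0$ from $x_0$ to $x_n$ is a sequence $\gamma=(x_0,z_0,w_0,x_1,\dots,w_{n-1},x_n)$ with $o(z_k)=x_k$, $q(w_k)=z_k$ and $\tau w_k=x_{k+1}$. We write $\theta(\gamma)=\prod_{k<n}\theta(w_k)$.
\end{definition}

At the state $x$ the gambler picks a move $z\in o^{-1}(x)$ and collects a reward $f(z)$. Chance then picks $w\in q^{-1}(z)$ with probability $p(w)$, and the next state is $\tau w$. The corresponding Kantorovich operator on $C(X)$ is
\begin{equation}
T_fu(x)=\max_{o(z)=x}\{f(z)+Pu(z)\},\qquad\text{where}\quad Pu(z)=\sum_{q(w)=z}p(w)\,u(\tau w).
\end{equation}
A probability measure $m$ on $Z$ is {\bf stationary} if $\int u\circ o\,dm=\int Pu\,dm$ for all $u\in C(X)$. It is {\bf maximizing} for $f$ if it attains
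\[
\beta(f):=\max\Big\{\int_Zf\,dm\,;\ m\text{ stationary}\Big\}.
\]
The Mather constant of $T_f$ is $-\beta(f)$, and its minimal measures in the sense of \cite{BG} are the projections $o_\#m$ of the maximizing measures (Proposition \ref{kam}).

\begin{definition}
A stationary measure $m$ has {\bf finite memory} if $o$ is injective on $\supp m$. A reward $f$ in a given function space is {\bf locked} if there is a stationary measure with finite memory which is the only maximizing measure of every $f'$ in a neighbourhood of $f$.
\end{definition}

By compactness, finite memory means that on the support of $m$ the move can be selected from a knowledge of the state up to a fixed precision. The locked rewards form an open set by definition, and the issue is whether this set is dense.

\begin{definition}
A {\bf policy} is any map $\pi:X\to Z$ with $o\circ\pi=\mathrm{id}$. A path \textit{follows} $\pi$ if $z_k=\pi(x_k)$ for all $k$. The {\bf noise dimension} of the house is
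\begin{equation}\label{D}
D:=\inf\Big\{s>0\,;\ \sup_{\pi,\,x}\ \sum_{\gamma\text{ from }x\text{ following }\pi}\theta(\gamma)^s<+\infty\Big\}.
\end{equation}
\end{definition}

Only the branching due to chance enters in $D$. The number of available moves does not.

\begin{example}[Expanding maps]\label{exp}
Let $\sigma:X\to X$ be an open Lipschitz map which expands small distances by a factor $\lambda>1$, and which is transitive, so that all backward orbits $\bigcup_n\sigma^{-n}(x)$ are dense. Take $Z=W=X$ with the equivalent metric $\max\{d(y,y'),d(\sigma y,\sigma y')\}$, and $o=\sigma$, $q=\tau=\mathrm{id}$, $p=1$, $\theta=1/\lambda$. The stationary measures are the $\sigma$-invariant ones, and $D=0$.
\end{example}

\begin{example}[A game on the circle]\label{circle}
Let $a,b\ge2$ be integers, $X=\R/\Z$, $Z=\R/a\Z$ and $W=\R/ab\Z$, with the natural projections, $\tau w=w/(ab)$, $\theta=1/(ab)$ and any admissible $p$. The gambler picks a preimage under multiplication by $a$, then chance picks a preimage under multiplication by $b$. Here $D=\log b/\log(ab)<1$.
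\end{example}

\begin{example}[Controlled iterated function systems]\label{ifs}
Let $A$ and $\Omega$ be finite sets, and let $X$ be the attractor of a family of contractions $\tau_{i,\omega}$ with ratios $\theta_{i,\omega}$, where $i\in A$ and $\omega\in\Omega$. Overlaps are allowed. Take $\delta=\operatorname{diam}X$, $Z=A\times X$ and $W=A\times\Omega\times X$, with distinct copies of $X$ at distance $3\delta$. If $\sum_\omega\theta_{i,\omega}<1$ for each $i$, then $D<1$.
\end{example}

\begin{example}[The controlled shift]\label{shift}
As a special case, let $A=\{0,\dots,a-1\}$, $\Omega=\{0,\dots,b-1\}$ and $X=(A\times\Omega)^{\N}$, with $d(x,x')=\theta^{\min\{k\ge0\,;\,x_k\ne x'_k\}}$ for a constant $\theta\in(0,1)$. The map $\tau_{i,\omega}$ prefixes the symbol $(i,\omega)$, and the noise letter $\omega$ has a fixed probability $p_\omega>0$. Then $D=\log b/\log(1/\theta)$. Finite memory means that, for some $n$, the control is a function of the last $n$ symbols played. The optimal process is then a Markov chain of order $n$.
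\end{example}

Our main result is the following.

\begin{theorem}\label{main}
Consider a contracting gambling house with noise dimension $D$.
\begin{enumerate}
\item If $D<\alpha\le1$, then the locked rewards are open and dense in the space of $\alpha$-H\"older functions on $Z$.
\item If $D<1$ and $Z$ is a closed Riemannian manifold, up to a Lipschitz equivalent change of distance, then the locked rewards are open and dense in $C^1(Z)$.
\end{enumerate}
\end{theorem}

The threshold $\alpha=D$ cannot be lowered.

\begin{theorem}\label{sharp}
Consider the controlled shift with $a,b\ge2$, and let $0<\alpha\le1$. If $\alpha<D$, then there is a non-empty open set of $\alpha$-H\"older rewards for which no maximizing measure has finite memory.
\end{theorem}

For a locked reward the long time behaviour of the operator can be described, so that Theorem \ref{main} also gives the ergodic properties of the typical operator.

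\begin{theorem}\label{iterates}
If $f$ is locked in $\Lip(Z)$, then:
\begin{enumerate}
\item There is $\ell\ge1$ such that $T_f^{n\ell}h-n\ell\beta(f)$ converges uniformly for every $h\in C(X)$.
\item The equation $T_fu=u+\beta(f)$ has exactly one Lipschitz solution, up to additive constants.
\end{enumerate}
\end{theorem}

In the setting of Example \ref{exp}, Theorem \ref{main} is known. The first assertion is due to Contreras \cite{Con}, after earlier work in \cite{CLT,YH}, and the second to Huang, Lian, Ma, Xu and Zhang \cite{HLMXZ}. We refer to \cite{Jen} for a survey, and to \cite{GSZ,HKL} for recent smooth and measure-theoretic versions. The proofs in \cite{Con,HLMXZ} close up nearly optimal orbits, or cut periodic orbits into shorter ones. These operations have no evident meaning when a play is a tree. With noise, the results we know of are of a different kind. They give generic uniqueness for random dynamical systems \cite{RDS}, or \textit{near} optimality of finite memory policies in partially observed control \cite{KY,YB}. Exact finite memory is close to Sondik's notion of a finitely transient policy \cite{Son}.

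Our proof rests on a simple observation. Let $V$ be the value of the problem with reward $f$ and discount factor $\rho<1$. Then $V$ is an exact weak KAM solution for the reward
\[
f-(1-\rho)PV,
\]
and, up to a constant, this reward is within $O(1-\rho)$ of $f$ \textit{in the Lipschitz norm}. It is therefore enough to treat the discounted problem for one fixed $\rho$. There, a local change of the reward breaks a tie between two moves at a definite rate, because the distant future cannot compensate for it. As a result, a generic perturbation lowers the dimension of the set of optimal plays by almost $1$, until this dimension reaches $D$. Once the dimension is below $1$, a last perturbation removes all ties from the long run.

Several ingredients are borrowed. Weak KAM solutions are classically built by a vanishing discount; see \cite{Bou} for expanding maps. Du, Su and Thieullen \cite{DST} absorb the error of an averaged Lax--Oleinik evolution into a small potential, which is a relative of the observation above. The penalization by the distance to the desired support is standard in ergodic optimization \cite{Con,YH}. The removal of ties is in the spirit of the generic periodicity of piecewise contractions \cite{GP,NPR}. The example in Theorem \ref{sharp} uses the covering property behind the blenders of Bonatti and D\'iaz \cite{BD}. We do not decide the borderline case $\alpha=D$, and we do not treat topologies finer than $C^1$.

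Section 2 contains the basic estimates. In Section 3 we identify the Mather constant and give a criterion for a reward to be locked. Section 4, which is the heart of the paper, deals with discounted operators. Theorems \ref{main} and \ref{iterates} are proved in Section 5. In Section 6 we return to deterministic and stochastic ergodic optimization, and prove Theorem \ref{sharp}.

\section{Basic properties of contracting gambling houses}

We write $\|u\|=\|u\|_\infty+\Lip u$ and $\osc u=\max u-\min u$. We let $|u|_\delta$ be the Lipschitz constant of $u$ over pairs of points at distance at most $\delta$, so that $\Lip u\le|u|_\delta+\delta^{-1}\osc u$. We set $\bar\theta=\max\theta<1$. The letter $C$ denotes constants which may change from line to line.

The fibres of a $\delta$-covering have bounded cardinality, and we let $N$ be a bound for $o$ and $q$. Since points of a fibre are more than $2\delta$ apart, continuation is unique, and it is a bijection between the fibres over two $\delta$-close points. For the same reason, any two points at distance at most $\delta$ are continuations of each other, so that the covering preserves their distance.

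If $d(x_0,x_0')\le\delta$, then continuing step by step gives a bijection $\gamma\mapsto\gamma'$ from the paths starting at $x_0$ to those starting at $x'_0$. Writing $\gamma_{|k}$ for the initial segment of length $k$, we have
\begin{equation}\label{cont}
d(x_k,x'_k)=d(z_k,z'_k)=d(w_k,w'_k)\le\theta(\gamma'_{|k})\,d(x_0,x'_0),\qquad \theta(\gamma)\le C\,\theta(\gamma').
\end{equation}
The last bound holds because $\log\theta$ is Lipschitz. Next, if $d(z,z')\le\delta$, then
\[
Pu(z)-Pu(z')=\sum_{q(w)=z}p(w)\big(u(\tau w)-u(\tau w')\big)+\sum_{q(w)=z}\big(p(w)-p(w')\big)\big(u(\tau w')-\min u\big).
\]
Hence $P$ and $T_f$ preserve continuity, and
\begin{equation}\label{DF}
|Pu|_\delta\le\bar\theta\,|u|_\delta+C\osc u,\qquad |T_fu|_\delta\le\Lip f+\bar\theta\,|u|_\delta+C\osc u.
\end{equation}

For $0<\rho<1$, the map $u\mapsto T_f(\rho u)$ is a $\rho$-contraction of $C(X)$. Its fixed point is the {\bf discounted value} of $f$.

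\begin{lemma}\label{apriori}
Let $V$ be the discounted value of $f\in\Lip(Z)$. Then, for every $\eta>0$,
\begin{equation}\label{est}
\Lip V\le C\|f\|\qquad\text{and}\qquad\osc V\le C_\eta\|f\|_\infty+\eta\Lip f,
\end{equation}
where $C$ and $C_\eta$ depend neither on $f$ nor on $\rho$.
\end{lemma}

\begin{proof}
Apply \eqref{DF} to the iterates of $u\mapsto T_f(\rho u)$ starting from $0$, which converge uniformly to $V$. This gives
\begin{equation}\label{loc}
|V|_\delta\le C_1(\Lip f+\osc V).
\end{equation}
Since $(1-\rho)\|V\|_\infty\le\|f\|_\infty$, we have $V\circ o\ge f+\rho PV\ge PV-2\|f\|_\infty$. Along any path, the non-negative function $v=V-\min V$ therefore satisfies
\[
(\min p)\,v(x_{k+1})\le v(x_k)+2\|f\|_\infty .
\]
Let $0<r\le\delta$. By condition 3 of Definition \ref{house}, continuation and compactness, there is $K_r$ such that any state can be joined to within $r$ of any other by a path of length at most $K_r$. Going from a minimum point of $V$ towards a maximum point, we get $\osc V\le C_r\|f\|_\infty+r|V|_\delta$. If $r\le1/(2C_1)$, this and \eqref{loc} give $\osc V\le2C_r\|f\|_\infty+2rC_1\Lip f$. Both estimates follow.
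\end{proof}

\section{Weak KAM solutions and invariant graphs}

The {\bf Mather constant} of an operator $T$ is $c(T)=\inf_\mu\sup_{h\in C(X)}\int(h-Th)\,d\mu$, where $\mu$ ranges over the probability measures on $X$. The {\bf minimal measures} are those which attain the infimum \cite{BG}.

\begin{proposition}\label{kam}
Let $f\in\Lip(Z)$.
\begin{enumerate}
\item There is a function $u$ which satisfies the estimates \eqref{est} and $T_fu=u+\beta(f)$.
\item A stationary measure is maximizing if and only if the non-negative function $u\circ o+\beta(f)-f-Pu$ vanishes on its support.
\item $c(T_f)=-\beta(f)$, and the minimal measures of $T_f$ are the measures $o_\#m$ with $m$ maximizing.
\end{enumerate}
\end{proposition}

\begin{proof}
1) and 2) By Lemma \ref{apriori}, along some sequence $\rho\to1$ the functions $V-\min V$ converge uniformly to a function $u$ satisfying \eqref{est}, and $(1-\rho)\min V$ converges to a number $c$. Then $T_fu=u+c$. The function $g=u\circ o+c-f-Pu$ is non-negative, and $\int f\,dm=c-\int g\,dm$ for every stationary $m$.

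Run the Markov chain of a Borel policy along which $g$ vanishes. Any weak$^*$ limit of the Ces\`aro averages of the laws of its moves is stationary and is carried by $\{g=0\}$. Hence $c=\beta(f)$, and both assertions follow.

3) We have $\int T_fh\,d\mu=\max\{\int(f+Ph)\,dm\,;\ o_\#m=\mu\}$. By the minimax theorem,
\[
\sup_h\int(h-T_fh)\,d\mu=\inf\Big\{-\int f\,dm\,;\ m\text{ stationary},\ o_\#m=\mu\Big\}.\qedhere
\]
\end{proof}

\begin{definition}
A non-empty compact set $\Gamma\subset Z$ is {\bf invariant} if $\tau w\in o(\Gamma)$ whenever $q(w)\in\Gamma$. It is an {\bf invariant graph} if, in addition, $o$ is injective on $\Gamma$.
\end{definition}

The support of a stationary measure $m$ is invariant. Indeed, if $q(w)\in\supp m$, and if $u\ge0$ is continuous with $u(\tau w)>0$, then $\int u\circ o\,dm=\int Pu\,dm>0$. Thus $m$ has finite memory exactly when its support is an invariant graph. By Zorn's lemma, every invariant graph contains one which is minimal for inclusion.

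\begin{lemma}\label{graph}
Let $\Gamma$ be a minimal invariant graph and $Y=o(\Gamma)$.
\begin{enumerate}
\item For some $\delta_0\in(0,\delta]$, the spaces $Y$, $\Gamma$ and $q^{-1}(\Gamma)$ form a contracting gambling house with constant $\delta_0$.
\item $\Gamma$ carries exactly one stationary measure $m_\Gamma$.
\item For $\varphi\in\Lip(Z)$ there is $\psi\in\Lip(X)$ such that $\varphi+P\psi-\psi\circ o=\int\varphi\,dm_\Gamma$ on $\Gamma$. Moreover $\Lip\psi\le C\|\varphi\|$ and $\osc\psi\le C_\eta\|\varphi\|_\infty+\eta\Lip\varphi$ for all $\eta>0$, with constants depending on $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
1) The inverse of $o:\Gamma\to Y$ is uniformly continuous. Hence there is $\delta_0$ such that, for $z,z'\in\Gamma$, the inequality $d(oz,oz')\le\delta_0$ implies $d(z,z')\le\delta$, and therefore $d(z,z')=d(oz,oz')$. So the restrictions of $o$ and $q$ are $\delta_0$-coverings. Given $y\in Y$, let $Y'$ be the closure of the set of endpoints of the paths from $y$ with moves in $\Gamma$. By continuation, $\Gamma\cap o^{-1}(Y')$ is invariant. Hence $Y'=Y$ by minimality.

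2) and 3) Apply Proposition \ref{kam} to this house, which has one move at each state. It yields a stationary measure, and a function $\psi$ on $Y$ with the stated bounds such that $\varphi+P\psi-\psi\circ o$ is constant on $\Gamma$. This constant is the integral of $\varphi$ against any stationary measure on $\Gamma$, which proves uniqueness. Finally, extend $\psi$ to $X$ with the same Lipschitz constant, maximum and minimum.
\end{proof}

\begin{proposition}\label{lock}
Let $\Gamma$ be a minimal invariant graph. Suppose that $f\in\Lip(Z)$ and $\varepsilon>0$ satisfy
\begin{equation}\label{pen}
\int f\,dm\le\int f\,dm_\Gamma-\varepsilon\int\dist(z,\Gamma)\,dm(z)\qquad\text{for all stationary }m.
\end{equation}
Then for every $L>0$ there is $\eta>0$ such that $m_\Gamma$ is the only maximizing measure of $f+\varphi$, whenever $\Lip\varphi\le L$ and $\|\varphi\|_\infty\le\eta$. In particular, $f$ is locked.
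\end{proposition}

\begin{proof}
Take $\psi$ from Lemma \ref{graph} and set $h=\varphi+P\psi-\psi\circ o-\int\varphi\,dm_\Gamma$. Then $h=0$ on $\Gamma$, and $\int h\,dm=\int\varphi\,d(m-m_\Gamma)$ for stationary $m$. For $\eta\le1$, the bounds on $\psi$ and \eqref{DF} give
\[
h(z)\le\min\{\eta',L'\dist(z,\Gamma)\},
\]
where $L'$ does not depend on $\eta$, and $\eta'\to0$ as $\eta\to0$.

Let $r=\delta_0/3$ and $G=\{z\,;\ \dist(z,\Gamma)\le r\}$. We claim that for $z\in G$ and $q(w)=z$,
\begin{equation}\label{near}
\dist(\tau w,Y)\le\bar\theta\dist(z,\Gamma)\qquad\text{and}\qquad\dist(oz,Y)\ge\dist(z,\Gamma).
\end{equation}
The first inequality follows by continuing $w$ over a point $z_0\in\Gamma$ nearest to $z$. For the second, let $z_1\in\Gamma$ be such that $oz_1$ is a point of $Y$ nearest to $oz$. Then $d(oz_0,oz_1)\le2r$, so $d(z_0,z_1)\le2r$ and $d(z,z_1)\le\delta$. Hence $d(z,z_1)=d(oz,oz_1)$, which proves the claim.

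Consider now the continuous non-decreasing function $\chi(t)=\sum_{k\ge0}\min\{\eta',L'\bar\theta^kt\}$. Put $v=\chi(\dist(\cdot,Y))$ and $M=\chi(\operatorname{diam}X)$. Since $\chi(t)-\chi(\bar\theta t)=\min\{\eta',L't\}$, it follows from \eqref{near} that $h\le v\circ o-Pv$ on $G$. Outside $G$ we have $h\le v\circ o-Pv+M+\eta'$. Thus, for stationary $m$,
\[
\int h\,dm\le(M+\eta')\,m(Z\setminus G)\le\frac{M+\eta'}{r}\int\dist(z,\Gamma)\,dm .
\]
By dominated convergence $M\to0$ as $\eta'\to0$, so the last coefficient is at most $\varepsilon/2$ for small $\eta$. Then $f+\varphi$ satisfies \eqref{pen} with $\varepsilon/2$. Its maximizing measures are carried by $\Gamma$, hence equal to $m_\Gamma$.
\end{proof}

\section{Discounted Kantorovich operators}

In this section $\rho\in(0,1)$ is fixed. We write $V_f$ for the discounted value of $f\in\Lip(Z)$, and set
\[
Q_f=f+\rho PV_f,\qquad g_f=V_f\circ o-Q_f\ge0 .
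\]
The map $f\mapsto V_f$ is monotone, and $\|V_f-V_{f'}\|_\infty\le(1-\rho)^{-1}\|f-f'\|_\infty$. By Lemma \ref{apriori} and \eqref{DF}, we have $\Lip g_f\le C\|f\|$.

\begin{definition}
A move $z$ is {\bf optimal} (resp., {\bf $\eta$-optimal}) for $f$ if $g_f(z)=0$ (resp., $g_f(z)\le\eta$). The same words apply to paths and policies that use only such moves. The {\bf gap} at a state $x$ is
\[
\Delta_f(x)=\min\big\{\max\{g_f(z),g_f(z')\}\,;\ z\ne z',\ o(z)=o(z')=x\big\}\in[0,+\infty].
\]
\end{definition}

Each state has an optimal move, and this move is unique if and only if $\Delta_f(x)>0$. The gap is infinite exactly on the open and closed set of states with a single move. Elsewhere it depends continuously on $f$, uniformly in $x$, and $|\Delta_f(x)-\Delta_f(x')|\le\Lip(g_f)\,d(x,x')$ when $d(x,x')\le\delta$.

\subsection*{Breaking ties}

\begin{lemma}\label{point}
For each $x\in X$, the set $\{f\,;\ \Delta_f(x)>0\}$ is open and dense in $\Lip(Z)$.
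\end{lemma}

\begin{proof}
Openness is clear. Suppose $\Delta_f(x)=0$. Let $\pi$ be an optimal policy, and let $z_0=\pi(x),z_1,\dots$ be the random sequence of moves obtained by following $\pi$ from $x$. For every reward $f'$ we have $Q_{f'}(z_0)\ge\E\sum_n\rho^nf'(z_n)$, with equality when $f'=f$.

No $z_n$ belongs to the finite set $B=o^{-1}(x)\setminus\{z_0\}$. By dominated convergence, the function $\varphi=\max\{0,1-\dist(\cdot,B)/r\}$ satisfies $\E\sum_n\rho^n\varphi(z_n)\le1/2$ if $r$ is small. For every $t>0$ and $z\in B$, we then have
\[
Q_{f-t\varphi}(z_0)\ge V_f(x)-t/2,\qquad Q_{f-t\varphi}(z)\le Q_f(z)-t\le V_f(x)-t .
\]
Hence $\Delta_{f-t\varphi}(x)>0$.
\end{proof}

\begin{lemma}\label{trans}
There is an open and dense set $\mathcal O\subset\Lip(Z)$ with the following property. For every $f\in\mathcal O$, there are $\varphi_1,\dots,\varphi_J\in\Lip(Z)$ and $\eta_0,C>0$ such that the rewards $f_t=f+\sum_jt_j\varphi_j$ satisfy
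\begin{equation}\label{leb}
\Leb\{t\in[0,\eta_0]^J\,;\ \Delta_{f_t}(x)\le r\}\le Cr\qquad\text{for all $x\in X$ and $r>0$.}
\end{equation}
\end{lemma}

\begin{proof}
Fix $k\ge1$ with $\rho^k\le(1-\rho)/2$, and call a path \textit{short} if its length is between $1$ and $k$. Let $R$ be the set of states joined to themselves by a short path. This set is finite. Otherwise, by compactness, two distinct points of $R$ would have closed paths of the same length which are $\delta$-close at every step, and this contradicts \eqref{cont}. By Lemma \ref{point}, the set $\mathcal O=\{f\,;\ \Delta_f>0\text{ on }R\}$ is open and dense.

Let $f\in\mathcal O$, and choose $r_0>0$ such that the compact set $E=\{\Delta_f\le2r_0\}$ misses $R$. By compactness of the set of short paths, each point of $E$ has a neighbourhood in which no short path both starts and ends. We can therefore cover $o^{-1}(E)$ by finitely many balls $B(\zeta_j,r_j/2)$, with $r_j\le\delta$, such that no short path both starts and ends in $B_j=B(o\zeta_j,r_j)$. Let $\varphi_j:Z\to[0,1]$ be Lipschitz, equal to $1$ on $B(\zeta_j,r_j/2)$ and to $0$ outside $B(\zeta_j,r_j)$. (If $E$ is empty, take $J=1$ and $\varphi_1=0$.) Choose $\eta_0$ so small that $\Delta_{f_t}\ge\Delta_f-r_0$ for $t\in[0,\eta_0]^J$. It is enough to prove \eqref{leb} for $r\le r_0$, and then only the states $x\in E$ matter.

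Let $z\ne z'$ be two moves at $x\in E$, and take $j$ with $z\in B(\zeta_j,r_j/2)$. Then $x\in B_j$, $\varphi_j(z)=1$ and $\varphi_j(z')=0$. For an arbitrary reward $h$ and $s>0$, consider
\[
U=V_{h+s\varphi_j}-V_h,\qquad\text{so that}\quad 0\le U\le\frac{s}{1-\rho}.
\]
If $y\notin B_j$, then $\varphi_j$ vanishes on all moves at $y$, so $U(y)$ is at most $\rho$ times the maximum of $U$ over the states reached from $y$ in one step. All short paths from $x$ end outside $B_j$. Applying the last remark $k$ times, we find that $U\le\rho^ks/(1-\rho)\le s/2$ at the states reached from $x$ in one step. Consequently,
\[
Q_{h+s\varphi_j}(z)-Q_h(z)\ge s,\qquad Q_{h+s\varphi_j}(z')-Q_h(z')\le s/2 .
\]
Thus $Q_{f_t}(z)-Q_{f_t}(z')$ increases in $t_j$ at a rate of at least $1/2$, whatever the other parameters are. By Fubini's theorem, $|Q_{f_t}(z)-Q_{f_t}(z')|\le r$ on a set of parameters of measure at most $4r\eta_0^{J-1}$. If $\Delta_{f_t}(x)\le r$, this inequality holds for one of at most $N^2$ pairs $z,z'$.
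\end{proof}

\subsection*{Lowering the dimension of the optimal plays}

\begin{definition}
The {\bf dimension} of a reward $f$ is
\[
\dim f:=\inf\Big\{s>0\,;\ \sup_{x\in X}\ \sum_{\gamma\text{ optimal from }x}\theta(\gamma)^s<+\infty\Big\}.
\]
\end{definition}

It is finite, since there are at most $N^{2n}$ paths of length $n$ from a given state. It can exceed $D$ because of ties.

\begin{lemma}\label{usc}
If $s>\dim f$, then there is $\eta>0$ such that
\[
\sup_{x\in X}\ \sum_{\gamma\ \eta\text{-optimal from }x}\theta(\gamma)^s<+\infty .
\]
\end{lemma}

\begin{proof}
Let $S_n(x,\eta)$ be the part of this sum coming from the paths of length $n$. If $\dim f<s'<s$, then $S_n(x,0)\le C\bar\theta^{(s-s')n}$. So we can fix $n$ with $S_n(\cdot,0)\le1/4$. If $x_j\to x$ and $\eta_j\to0$, the continuation from $x_j$ of a non-optimal path from $x$ is not $\eta_j$-optimal for large $j$. Hence $\limsup_jS_n(x_j,\eta_j)\le S_n(x,0)$. By compactness, $S_n(\cdot,\eta)\le1/2$ for some $\eta>0$. Cutting paths into blocks of length $n$, we get $S_{in+k}(\cdot,\eta)\le2^{-i}N^{2k}$ for $i\ge0$ and $0\le k<n$, which is summable.
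\end{proof}

\begin{proposition}\label{drop}
Let $f\in\mathcal O$ and $s>\dim f$. There are rewards $f'$ arbitrarily close to $f$ in $\Lip(Z)$ such that:
\begin{enumerate}
\item $\dim f'\le\max\{D,s-1\}$.
\item If $s=1$, then $g_{f'}$ vanishes on an invariant graph.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $\eta$ from Lemma \ref{usc} and the family $f_t$ from Lemma \ref{trans}. Restrict $t$ to a cube $[0,\eta_1]^J$, with $\eta_1\le\eta_0$, on which $\|g_{f_t}-g_f\|_\infty\le\eta/2$. Let $L>0$ be a common Lipschitz constant of the functions $g_{f_t}$. Fix a finite $\delta$-dense set $\mathcal N\subset X$. Among the paths which start in $\mathcal N$, consider
\begin{align*}
\A&=\{\gamma\,;\ g_f(z_k)\le\eta/2+L\delta\bar\theta^k\ \text{ for every move $z_k$ of }\gamma\},\\
\A_t&=\{\gamma\,;\ g_{f_t}(z_k)\le L\delta\,\theta(\gamma_{|k})\ \text{ for every move $z_k$ of }\gamma\}.
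\end{align*}
Both sets are stable under taking initial segments, and $\A_t\subset\A$. The set $\A$ does not depend on $t$, and its paths are $\eta$-optimal for $f$ after a bounded number of steps. Hence
\[
\sum_{\gamma\in\A}\theta(\gamma)^s<+\infty .
\]
By \eqref{cont}, if $\gamma$ is optimal for $f_t$, then its continuation $\gamma'$ from a $\delta$-close point of $\mathcal N$ belongs to $\A_t$.

Say that a path $\gamma\in\A$ with endpoint $x$ is \textit{critical} for $t$ if $\Delta_{f_t}(x)\le L\delta\,\theta(\gamma)$. By \eqref{leb}, this happens on a set of parameters of measure at most $C\theta(\gamma)$. Therefore
\[
\int_{[0,\eta_1]^J}\ \sum_{\gamma\text{ critical for }t}\theta(\gamma)^{s-1}\,dt\le C\sum_{\gamma\in\A}\theta(\gamma)^s<+\infty .
\]
We can then choose $t$ arbitrarily small such that
\begin{equation}\label{crit}
\sum_{\gamma\text{ critical for }t}\theta(\gamma)^{s-1}<+\infty,
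\end{equation}
and we set $f'=f_t$.

1) Let $\pi$ be an optimal policy for $f'$. If $z_k$ is a move of $\gamma\in\A_t$ and $z_k\ne\pi(x_k)$, then $\Delta_{f'}(x_k)\le g_{f'}(z_k)\le L\delta\,\theta(\gamma_{|k})$, so $\gamma_{|k}$ is critical. Considering the last such $k$, we see that a path of $\A_t$ either follows $\pi$, or consists of a critical path, one further step, and a path following $\pi$. For $s'>\max\{D,s-1\}$, the definition \eqref{D} and \eqref{crit} give
\[
\sum_{\gamma\in\A_t}\theta(\gamma)^{s'}\le C\Big(\#\mathcal N+N^2\sum_{\gamma\text{ critical for }t}\theta(\gamma)^{s'}\Big)<+\infty .
\]
For any $x$, continuation maps the $f'$-optimal paths from $x$ injectively into $\A_t$, with $\theta(\gamma)\le C\theta(\gamma')$. Hence $\dim f'\le s'$.

2) If $s=1$, then \eqref{crit} says that there are finitely many critical paths. Let $K_n$ be the set of endpoints of the $f'$-optimal paths of length $n$. These sets are compact, non-empty and decreasing, so $K=\bigcap_nK_n$ is compact and non-empty.

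Let $x\in K$. It is the endpoint of an optimal path $\gamma$ which is longer than all the critical paths. The continuation $\gamma'\in\A_t$ is not critical, so its endpoint $x'$ satisfies
\[
\Delta_{f'}(x')>L\delta\,\theta(\gamma')\ge L\,d(x,x').
\]
Hence $\Delta_{f'}(x)>0$. It follows that $o$ is injective on the non-empty compact set $\Gamma=\{z\,;\ oz\in K,\ g_{f'}(z)=0\}$. An optimal move leads from $K_n$ into $K_{n+1}$, so $\Gamma$ is invariant.
\end{proof}

\begin{theorem}\label{disc}
If $D<1$, then the rewards $f$ such that $g_f$ vanishes on an invariant graph are dense in $\Lip(Z)$.
\end{theorem}

\begin{proof}
Let $\mathcal U\subset\mathcal O$ be open and non-empty, and let $f\in\mathcal U$. The first part of Proposition \ref{drop}, with $s=\dim f+\frac12$, gives $f'\in\mathcal U$ with $\dim f'\le\max\{D,\dim f-\frac12\}$. After finitely many such steps, we reach a reward in $\mathcal U$ whose dimension is less than $1$. We then apply the second part with $s=1$.
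\end{proof}

\section{Typical Kantorovich operators and their iterates}

\noindent{\bf Proof of Theorem \ref{main}:}
1) Replace every distance $d$ by $d^\alpha$, the function $\theta$ by $\theta^\alpha$, and $\delta$ by $\delta^\alpha/2$. This gives a contracting gambling house with noise dimension $D/\alpha$, whose Lipschitz functions are the $\alpha$-H\"older functions. So we may assume that $\alpha=1$ and $D<1$.

Let $f_0\in\Lip(Z)$ and $0<\varepsilon<1$. By Lemma \ref{apriori} and \eqref{DF}, we have $\|PV_f-\min V_f\|\le C\|f\|$, with $C$ independent of $\rho$. We first fix $\rho$ such that $C(1-\rho)(\|f_0\|+1)\le\varepsilon$. For this $\rho$, Theorem \ref{disc} gives $f$ with $\|f-f_0\|\le\varepsilon$, and a minimal invariant graph $\Gamma$ on which $g_f=0$. Define
\[
f_1=f-(1-\rho)\big(PV_f-\min V_f\big)-\varepsilon\dist(\cdot,\Gamma).
\]
Then $\|f_1-f_0\|\le(3+\operatorname{diam}Z)\,\varepsilon$. By the definition of $g_f$,
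\[
f_1=(1-\rho)\min V_f+\big(V_f\circ o-PV_f\big)-g_f-\varepsilon\dist(\cdot,\Gamma).
\]
The term $V_f\circ o-PV_f$ has integral zero against every stationary measure, while $g_f$ is non-negative and vanishes on $\Gamma$. Hence $f_1$ satisfies \eqref{pen}, and it is locked by Proposition \ref{lock}.

2) Suppose $f_0\in C^1(Z)$, and let $f_1$ be as above. By mollification, $f_1-f_0$ is the uniform limit of smooth functions $k_n$ with $\|k_n\|_{C^1}\le C\varepsilon$, where $C$ depends only on $Z$. The differences $f_0+k_n-f_1$ tend to $0$ uniformly and have bounded Lipschitz constants. By Proposition \ref{lock}, for large $n$ the measure $m_\Gamma$ is the only maximizing measure of every reward $C^1$-close to $f_0+k_n$. \qed

\bigskip

\noindent{\bf Proof of Theorem \ref{iterates}:}
We may assume that $\beta(f)=0$. Let $m$ be the maximizing measure, $\Gamma=\supp m$, $Y=o(\Gamma)$ and $\mu=o_\#m$. By Proposition \ref{kam}, every stationary measure carried by $\Gamma$ is maximizing, hence equal to $m$. Lemma \ref{graph} then shows that the invariant graph $\Gamma$ is minimal. For small $\varepsilon>0$, the measure $m$ also maximizes $f+\varepsilon\dist(\cdot,\Gamma)$. Proposition \ref{kam} gives a Lipschitz function $v$ with
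\begin{equation}\label{strict}
v\circ o-f-Pv\ge\varepsilon\dist(\cdot,\Gamma),\qquad\text{with equality on }\Gamma .
\end{equation}

Let $S$ be the Markov operator on $C(Y)$ defined by $S\psi(oz)=P\psi(z)$ for $z\in\Gamma$. It preserves $\mu$. By \eqref{DF} for the house of Lemma \ref{graph}, we have $\|S^n\psi\|\le C\bar\theta^n\|\psi\|+C\|\psi\|_\infty$. The theorem of Ionescu Tulcea and Marinescu \cite{ITM} then states that, on the complex Lipschitz functions, $S^n=\sum_j\lambda_j^n\Pi_j+o(1)$ in operator norm, where the $\lambda_j$ are the finitely many eigenvalues of modulus $1$ and the $\Pi_j$ are projections.

By condition 3 of Definition \ref{house}, a real continuous function on $Y$ with $\psi\le S\psi$, or with $\psi\ge S\psi$, is constant. An eigenfunction $\psi$ for $\lambda_j$ thus has constant modulus, which forces $\psi(\tau w)=\lambda_j\psi(oq(w))$ for $q(w)\in\Gamma$. The powers of $\psi$ are then eigenfunctions, so $\lambda_j$ is a root of unity. Hence there is $\ell\ge1$ such that $S^{n\ell}$ converges strongly on $C(Y)$ to a Markov operator $\Pi$.

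1) Since $T_f$ does not expand the uniform norm, we may assume that $h$ is Lipschitz. The functions $h_n=T_f^nh$ are uniformly bounded because $T_f$ has a fixed point, and they are equi-Lipschitz by \eqref{DF}. By \eqref{strict}, the restrictions $k_n=(h_n-v)_{|Y}$ satisfy $k_{n+1}\ge Sk_n$. In particular, $\int k_n\,d\mu$ increases to a limit.

Let $k$ and $k'$ be limit points of $(k_n)$ along the same residue class modulo $\ell$. From $k_{n+i\ell}\ge S^{i\ell}k_n$ we get $k'\ge\Pi k$. The two sides have the same integral, and $\mu$ has full support in $Y$, so $k'=\Pi k$. This applies to $k'=k$ as well. Hence $(k_n)$ converges uniformly along each residue class.

Now let $x\in X$ and $n,n'\ge J$. Let $(x_j,z_j)$ be a random play from $x$ which is optimal for $T_f^nh$. For $j\le J$,
\[
h_n(x)=\E\Big[\sum_{i<j}f(z_i)+h_{n-j}(x_j)\Big],\qquad h_{n'}(x)\ge\E\Big[\sum_{i<j}f(z_i)+h_{n'-j}(x_j)\Big].
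\]
The equality and \eqref{strict} give $\sum_{j<J}\E\dist(z_j,\Gamma)\le C$, so that $\E\dist(x_j,Y)\le C/J$ for some $j<J$. Subtracting the two formulas for this $j$, we obtain
\begin{equation}\label{cauchy}
h_n(x)-h_{n'}(x)\le\max_{j<J}\ \max_Y\,(k_{n-j}-k_{n'-j})+C/J .
\end{equation}
The roles of $n$ and $n'$ can be exchanged and $J$ is arbitrary, so $(h_{n\ell})_n$ is a Cauchy sequence.

2) Existence is part of Proposition \ref{kam}. If $u$ and $u'$ are Lipschitz solutions, then $u-v$ and $u'-v$ satisfy $\psi\ge S\psi$ on $Y$, so $u-u'$ equals a constant $c$ on $Y$. The argument for \eqref{cauchy}, with $u$ and $u'$ in place of $h_n$ and $h_{n'}$, gives $u-u'\le c$ on $X$. By symmetry, $u-u'=c$. \qed

\section{Ergodic optimization with and without noise}

\subsection*{The deterministic setting}

\begin{corollary}[Contreras \cite{Con}]
Let $\sigma$ be as in Example \ref{exp} and let $0<\alpha\le1$. For an open and dense set of $\alpha$-H\"older functions, the maximizing invariant measure is unique and is supported on a periodic orbit.
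\end{corollary}

\begin{proof}
Since $D=0$, Theorem \ref{main} applies. Let $\Gamma$ be the support of the maximizing measure of a locked function. Then $\sigma$ is a homeomorphism of $\Gamma$, whose inverse contracts small distances by the factor $1/\lambda$. Cover $\Gamma$ by $n$ sets of small diameter. Their images under the iterates of this inverse still cover $\Gamma$, and their diameters tend to $0$. So $\Gamma$ has at most $n$ points. By uniqueness of the maximizing measure, it is a single orbit.
\end{proof}

\subsection*{The stochastic setting}

In the stochastic holonomic model of \cite{BG}, a word is extended alternately by a noise letter and a control letter. Consider the full shift on $b\ge2$ letters with its usual distance $2^{-n}$, independent noise letters with a common law of full support, and a cost which depends on the control letter and on the current word. Grouping the letters in pairs gives the controlled shift with $a=b$ and $\theta=1/4$. Theorems \ref{main} and \ref{sharp} then yield the following.

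\begin{corollary}
In this model, let $0<\alpha\le1$. If $4^\alpha>b$, then for an open and dense set of $\alpha$-H\"older costs the optimal stationary process is unique, and its control depends on finitely many letters. If $4^\alpha<b$, then for a non-empty open set of costs no optimal stationary process has such a control.
\end{corollary}

For two letters, the transition thus takes place at the H\"older exponent $1/2$. It remains to build the example below the threshold. The gambler will be asked to compare a function of the past noise with a fixed level. The noise is rich enough to bring this function arbitrarily close to the level from both sides, and it remains so after any small perturbation.

\bigskip

\noindent{\bf Proof of Theorem \ref{sharp}:}
After replacing $\theta$ by $\theta^\alpha$, we may assume that $\alpha=1$ and $b\theta>1$. We write $\sigma$ for the shift on $X$.

\medskip
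\noindent 1) \textit{The reward.} For $\omega\in\Omega$, let $h_\omega(y)=\theta y+(1-\theta)\omega/(b-1)$. For a word $v=\omega_0\cdots\omega_{n-1}$, let $h_v=h_{\omega_0}\circ\dots\circ h_{\omega_{n-1}}$. If $x\in X$ has noise letters $\omega_0,\omega_1,\dots$, set
\[
F(x)=\lim_nh_{\omega_0\cdots\omega_{n-1}}(0)\in[0,1].
\]
Then $F$ is $1$-Lipschitz, and $F((i,\omega)x)=h_\omega(F(x))$.

Since $b\theta>1$, there is $\eta\in(0,\theta/4)$ with $\theta-2\eta\ge(1-\theta)/(b-1)$. The intervals $J=[\eta,1-\eta]$ and $J'=[\eta/\theta,1-\eta/\theta]$ then satisfy
\begin{equation}\label{cover}
J=\bigcup_{\omega\in\Omega}h_\omega(J').
\end{equation}
Choose $y_*\in(\theta\eta,\eta)$ which is not fixed by $h_v$ for any non-empty word $v$. The compact set $J_0=J'\cup\{y_*/\theta\}$ lies in the interior of $J$. We now choose positive constants $\kappa,k,r,\varepsilon$, in this order and with $k$ an integer, such that:
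\begin{itemize}
\item $y_*+3\kappa\le\eta$, and the closed $2\kappa/\theta$-neighbourhood of $J_0$ lies in $J$;
\item $4\theta^k/(1-\theta)\le\kappa/2$;
\item $r\le\kappa$, and the interval $I=[y_*-r,y_*+r]$ is disjoint from $h_v(I)$ for $1\le|v|\le k$;
\item $3\varepsilon/(1-\theta)\le r/2$.
\end{itemize}
Define $f_0(0,x)=0$, $f_0(1,x)=F(x)-y_*$, and $f_0(i,x)=-1$ for $i\ge2$. Let $f=f_0+\varphi$ with $\|\varphi\|\le\varepsilon$, and let $m$ be a maximizing measure for $f$. We shall show that $o$ is not injective on $\Gamma=\supp m$.

\medskip
\noindent 2) \textit{The optimal controls.} Let $u$ be given by Proposition \ref{kam}, and let $Q=f+Pu$. Every $(i,x)\in\Gamma$ maximizes $Q(\cdot,x)$. The equation $T_fu=u+\beta(f)$ gives $\Lip u\le2+\theta\Lip u$, so $\Lip u\le2/(1-\theta)$. The reward $f_0$ does not distinguish between states with the same noise letters. The same argument thus shows that, over such pairs of states, the Lipschitz constant of $u$ is at most $\varepsilon/(1-\theta)$. Therefore
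\[
Q(i,x)-Q(0,x)=f_0(i,x)+e_i(x),\qquad\text{with}\quad|e_i|\le2\varepsilon+\frac{\varepsilon}{1-\theta}\le\frac r2 .
\]
So the controls $i\ge2$ are never optimal. The only optimal control is $1$ if $F(x)\ge y_*+r$, and it is $0$ if $F(x)\le y_*-r$.

We claim that $e_1$ is $\kappa$-Lipschitz on $U=F^{-1}(I)$. Start from $x\in U$ with the control $i\in\{0,1\}$, then play optimally. Let $x^i_j$ be the state after $j$ steps, the same noise being used for both values of $i$. For $1\le j\le k$, we have $F(x^0_j)=F(x^1_j)\in h_v(I)$, where $v$ is the word formed by the $j$ new noise letters. The interval $h_v(I)$ lies on one side of $I$. Hence the next control $i_j$ depends only on $v$, and not on $i$ or on $x\in U$. When we iterate the equation for $u$, the contributions of $f_0$ after the first step cancel, and we get
\[
e_1(x)=\varphi(1,x)-\varphi(0,x)+\E\Big[\sum_{j=1}^{k-1}\big(\varphi(i_j,x_j^1)-\varphi(i_j,x_j^0)\big)+u(x_k^1)-u(x_k^0)\Big].
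\]
For fixed noise, $x\mapsto x^i_j$ prefixes a fixed word of length $j$. So the Lipschitz constant of $e_1$ on $U$ is at most $(2\varepsilon+4\theta^k)/(1-\theta)\le\kappa$, as claimed. Let $e:X\to[-r/2,r/2]$ be a $\kappa$-Lipschitz function equal to $e_1$ on $U$.

\medskip
\noindent 3) \textit{Nearby states with different controls.} For $\omega\in\Omega^{\N}$, let $x(\omega)$ be the state with noise letters $\omega$ and with all controls equal to $1$. For $y\in\R$ and $j\ge1$, put $v_j=\omega_0\cdots\omega_{j-1}$ and
\[
R_j(y)=h_{v_j}^{-1}\big(y-e(x(v_j00\cdots))\big).
\]
This number depends on $\omega$ only through $v_j$. Since $e$ is $\kappa$-Lipschitz,
\[
|R_{j+1}(y)-h_{\omega_j}^{-1}(R_j(y))|\le\kappa/\theta .
\]
By \eqref{cover}, whenever $R_j(y)\in J$ we can therefore choose $\omega_j$ so that $R_{j+1}(y)$ is within $\kappa/\theta$ of $J_0$, and in particular lies in $J$. With $\omega_0=0$, the number $R_1(y_*)$ is within $\kappa/\theta$ of $y_*/\theta$. By induction, we obtain a sequence $\omega^*$ along which every $R_j(y_*)$ is within $\kappa/\theta$ of $J_0$.

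Fix $n\ge1$, let $t=\min\{r/2,\kappa\theta^{n-1}\}$, and take $y=y_*\pm t$. Along $\omega^*$ we have $|R_j(y)-R_j(y_*)|\le\kappa/\theta$ for $j\le n$, so these $R_j(y)$ lie in $J$. Keeping the first $n$ letters of $\omega^*$ and continuing as before, we get sequences $\omega^\pm$ along which $R_j(y)\in J$ for all $j\ge1$. Let $x^\pm=x(\omega^\pm)$. Letting $j\to\infty$ in the identity $h_{v_j}(R_j(y))=y-e(x(v_j00\cdots))$ gives
\[
F(x^\pm)+e(x^\pm)=y_*\pm t .
\]
Hence $x^\pm\in U$ and $Q(1,x^\pm)-Q(0,x^\pm)=\pm t$. The only optimal control is thus $1$ at $x^+$ and $0$ at $x^-$. Moreover, $F(\sigma^jx^\pm)=h_{v_j}^{-1}(y-e(x^\pm))$ is within $\kappa$ of $R_j(y)$, so that
\begin{equation}\label{tail}
F(\sigma^jx^\pm)\ge\eta-\kappa\ge y_*+2\kappa\qquad\text{for all }j\ge1 .
\end{equation}

\medskip
\noindent 4) \textit{These states belong to $o(\Gamma)$.} Start from any point of $o(\Gamma)$, use moves in $\Gamma$, and let chance play $\omega^\pm_{M-1},\dots,\omega^\pm_0$ in this order. Since $\Gamma$ is invariant, the final state lies in $o(\Gamma)$. Its control in position $j<M$ was chosen at a state where $F$ is within $\theta^{M-1-j}$ of $F(\sigma^{j+1}x^\pm)$. By \eqref{tail} and step 2, this control equals $1$ as soon as $\theta^{M-1-j}\le\kappa$. The final state therefore tends to $x^\pm$ as $M\to\infty$, and $x^\pm\in o(\Gamma)$.

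It follows that $(1,x^+)$ and $(0,x^-)$ belong to $\Gamma$. Both $x^+$ and $x^-$ are within $\theta^n$ of $x(\omega^*)$. Letting $n\to\infty$, we conclude that $\Gamma$ contains both $(1,x(\omega^*))$ and $(0,x(\omega^*))$. So $m$ does not have finite memory. \qed

\end{document}
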